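\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\QM}{\mathcal{QM}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks

\title{Extremal quasimodular forms and the Kaneko--Koike positivity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every depth $1\le r\le4$ and every even weight $w>2$, we prove that the normalized extremal quasimodular form $X_{w,r}$ has positive Fourier coefficients.
This settles a conjecture of Kaneko and Koike, which was known in depth one and for $w\le200$.
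The proof uses Kaneko--Zagier operators and Laplace transforms of quasimodular forms.
\end{abstract}

\maketitle

\section{Introduction}

An extremal quasimodular form vanishes at the cusp to the highest order that its weight and depth allow.
Let $\QM_w^r$ be the space of quasimodular forms of level $1$, even weight $w$ and depth at most $r$, and put $N_{w,r}=\dim\QM_w^r-1$.
For $r\le4$, the largest order of a nonzero form in $\QM_w^r$ is $N_{w,r}$ \cite{Pel,Gr1}. Hence there is a unique form
\[
X_{w,r}=\sum_{n\ge N_{w,r}}a_nq^n\in\QM_w^r,\qquad a_{N_{w,r}}=1 .
\]
Kaneko and Koike introduced these forms and made two predictions for $1\le r\le4$ \cite[Conjecture 2]{KK}: the denominators of the $a_n$ involve only primes below $w$, and all $a_n$ are positive when $w>2$.

The first prediction was proved by Grabner \cite{Gr1}, and in depth one also by Pellarin \cite{Pel} and Mono \cite{Mono}.
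For the second, Grabner \cite{Gr2} showed that each $X_{w,r}$ has only finitely many nonpositive coefficients, and verified by computer that there are none for $w\le200$.
Lee proved the conjecture in depth one \cite[Corollary 4.4]{Lee1}. In depth two he proved the weaker statement that $X_{w,2}$ is positive on the imaginary axis \cite{Lee2}.

In this paper, we prove the conjecture in all depths and weights.

\begin{theorem}\label{thm:main}
Let $1\le r\le4$ and let $w>2$ be even. Then the $n$-th Fourier coefficient of $X_{w,r}$ is positive for every $n\ge N_{w,r}$.
\end{theorem}

In depth two, the coefficients are weighted sums of squares (Section \ref{sec:two}).
In depths three and four, we divide the coefficients at an index somewhat below $w/2$.
Above this index, $a_n$ is close to a contour integral of a Laplace transform of $X_{w,r}$ against a Bessel function.
We show that a path of steepest descent of the integrand cannot leave a certain half-disc, which makes the integral positive without any saddle point approximation (Section \ref{sec:large}).
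Below this index, we join $X_{w,r}$ to a form of smaller weight by a chain of second-order equations, and carry positivity along the chain (Section \ref{sec:small}).
The last step builds on a technique of Lee \cite[Section 4]{Lee2}, who propagates the signs of initial coefficients through Kaneko--Zagier operators and removes the term of the wrong sign with a modular differential equation.

We use Grabner's verification for $w\le200$ as the base of an induction. The remaining numerical inequalities concern explicit elementary functions.

\section{Preliminaries}

\subsection{Modular linear differential operators}

Let $q=e^{2\pi i\tau}$, $D=q\frac{\dd}{\dd q}$ and $\partial_k=D-\frac k{12}E_2$.
An \emph{operator of degree $d$ on weight $k\in\mathbb R$} is an expression $\cL=\sum_{p\le d}g_p\partial_k^p$, where $g_p$ is a modular form of weight $2d-2p$ and $\partial_k^p=\partial_{k+2p-2}\cdots\partial_k$. Write
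\[
\cL q^x=\chi(x)q^x+\sum_{\ell\ge1}\chi^{(\ell)}(x)q^{x+\ell},
\]
and call $\chi(x)=\sum\chi_px^p$ the \emph{symbol}.
Conjugation by $\Delta^s$ adds $12s$ to $k$ and $s$ to the roots of $\chi$.

If $d\le5$, the symbol determines $\cL$, since there are no cusp forms of weight below $12$.
In this case $\cL$ is a combination of the Rankin--Cohen brackets $[E_{2j},\cdot\,]_{d-j}$ for $2\le j\le d$ and of the Kaneko--Koike operator $D^d-\frac{k+d-1}{12}[E_2,\cdot\,]_{d-1}$ \cite{KK,NSZ}.
With $(\varepsilon_1,\dots,\varepsilon_5)=(24,240,504,480,264)$, this gives
\begin{equation}\label{eq:RC}
\chi^{(\ell)}(x)=\sum_{j=1}^d(-1)^j\varepsilon_j\chi_{d-j}\sigma_{2j-1}(\ell)\sum_{a=0}^{d-j}\binom{d-j}a\frac{(j+1-k-d)_a}{(2j)_a}\ell^ax^{d-j-a}.
\end{equation}
By Pfaff's transformation, the inner sum at $x=-z-\ell$ equals
\begin{equation}\label{eq:Pfaff}
(-1)^{d-j}\sum_{a=0}^{d-j}\binom{d-j}a\frac{(k+d+j-1)_a}{(2j)_a}\ell^az^{d-j-a}.
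\end{equation}
We write $P_{k,e}$ for the Kaneko--Zagier operator of degree $2$ with (cf.\ \cite[Lemma 2.2]{Lee2})
\begin{equation}\label{eq:P}
\chi(x)=(x-e)(x-c+e),\qquad \chi^{(\ell)}(x)=-12c(k\ell-2x)\sigma_1(\ell)+240e(c-e)\sigma_3(\ell),\qquad c=\tfrac{k+1}6 .
\end{equation}

\subsection{Extremal quasimodular forms}

Operators on weight $w-r$ map $\QM_w^r$ to $\QM_{w+2d}^r$ \cite[Proposition 3.3]{KK}.
We have $N_{w,r}=\lfloor(r+1)w/12\rfloor$, except that it is one less when $r=4$ and $w\equiv10\pmod{12}$.
Let $\delta=\partial/\partial E_2$. For integers $e_0\ge\dots\ge e_r\ge0$, put
\[
V_w(e_0,\dots,e_r)=\{f\in\QM_w^r:\ord\delta^if\ge e_i\text{ for all }i\};
\]
we omit trailing zeros. The following is a form of the Wronskian argument of \cite{Pel,Gr1}.

\begin{lemma}\label{lem:dim}
Let $r\le4$ and $k=w-r$.
\begin{enumerate}
\item No nonzero operator of order at most $r$ on weight $k$ annihilates a nonzero $f\in\QM_w^r$.
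\item $\dim V_w(e_0,\dots,e_r)=\max(0,N_{w,r}+1-\sum e_i)$.
\item If $\sum e_i=(r+1)w/12$, this space is annihilated by the operator of degree $r+1$ with symbol $\prod(x-e_i)$.
\item $\partial_k$ preserves the conditions $\ord\delta^if\ge e_i$. If $i=0$ or $e_{i-1}>e_i$, then $P_{k,e_i}$ also raises $e_i$ by one.
\end{enumerate}
\end{lemma}
\begin{proof}
A nonzero $f$ is the first component of a vector-valued modular form of weight $k$ for $\mathrm{Sym}^r$, whose $i$-th component is a combination of the $\tau^{i-a}\delta^af$ with $0\le a\le i$ \cite[Section 3]{Gr1}.
The components are linearly independent by irreducibility, which gives (1).
Their Wronskian is a nonzero modular form of weight $(r+1)w$ and order at least $\sum e_i$.
The largest order in this weight is $N_{w,r}$. So the space vanishes when $\sum e_i>N_{w,r}$, and (2) follows by counting conditions.
In (3) the Wronskian is a multiple of a power of $\Delta$, so the components satisfy a monic equation. Its ordered exponents are at least the $e_i$ and have the same sum.
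Finally, $\delta^i$ commutes with our operators up to terms involving $\delta^af$ with $a<i$, which gives (4).
\end{proof}

We say that $X_{w,r}$ is \emph{positive} if it satisfies Theorem \ref{thm:main}.
If $N_{w+2,r}=N_{w,r}>(w-r)/12$, then $X_{w+2,r}$ is a positive multiple of $\partial_{w-r}X_{w,r}$. In this case
\begin{equation}\label{eq:serre}
X_{w,r}\text{ is positive}\ \Longrightarrow\ X_{w+2,r}\text{ is positive}.
\end{equation}

\begin{theorem}[Grabner {\cite[Theorem 1 and Section 5]{Gr2}, \cite[Proposition 6.4]{Gr1}}]\label{thm:Gr}
Let $1\le r\le4$ and $w>2$.
\begin{enumerate}
\item All but finitely many coefficients of $X_{w,r}$ are positive.
\item $X_{w,r}$ is positive if $w\le200$.
\item If $12\mid w$, then $X_{w+6,4}$ is a multiple of the image of $X_{w,4}$ under
\begin{multline*}
(17w^2+78w+90)\partial_{w-4}^3-\tfrac1{144}(191w^4+1008w^3+1504w^2+192w-576)E_4\partial_{w-4}\\
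-\tfrac1{432}(w+1)(81w^4+376w^3+560w^2+528w+576)E_6 .
\end{multline*}
\end{enumerate}
\end{theorem}
The symbol of the operator in (3) is proportional to
\begin{equation}\label{eq:sym6}
(12x-5w)\bigl((12x+w+3)^2+\alpha(w+3)^2\bigr),\qquad\alpha=\frac{13w^2+54w+54}{17w^2+78w+90},
\end{equation}
and $0.763<\alpha<0.765$ for $w\ge204$.

\subsection{Bessel functions}

For an integer $k\ge2$ and a real $n>0$, put $\nu=k-1$, $L=4\pi^2n/k$, $z_*=\nu^2/(16\pi^2n)$ and
\[
I(z)=\sum_{j\ge0}\frac{(4\pi^2nz)^j}{j!\,(k)_j}=\frac{\nu!\,J_\nu(4\pi\sqrt{-nz})}{(2\pi\sqrt{-nz})^{\nu}}=\prod_{i\ge1}\Bigl(1+\frac z{z_i}\Bigr).
\]
Here $z_i>z_*$ and $\sum1/z_i=L$. For $\Im z>0$, the argument of $I(z)$ increases with $n$. Let
\[
\psi(u)=\sqrt{1+u}-1-\log\frac{1+\sqrt{1+u}}2 .
\]

\begin{lemma}\label{lem:bessel}
For $\Im z>0$ and $x>0$, we have
\[
-0.77\arg z\le\arg I(z)-\nu\Im\psi(z/z_*)\le\tfrac14\arg z,\qquad \log I(x)\ge k\psi(16\pi^2nx/k^2).
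\]
\end{lemma}
\begin{proof}
Let $\theta_\nu$ be the phase of $J_\nu+iY_\nu$, with $\theta_\nu(0+)=-\pi/2$.
For $y>\nu$ and $A=\sqrt{y^2-\nu^2}-\nu\arccos(\nu/y)$, Filonov, Levitin, Polterovich and Sher \cite[Theorem 1.4]{FLPS} proved
\[
0<A-\frac\pi4-\theta_\nu(y)<\frac{3y^2+2\nu^2}{24(y^2-\nu^2)^{3/2}} .
\]
The right side is at most $1/(8A)$.
Take $y=4\pi\sqrt{nx}$ with $x>z_*$. Then the number of $z_i\le x$ lies between $A/\pi-0.77$ and $A/\pi+1/4$, and $A=\nu\Im\psi(-x/z_*+i0)$.
Integration against the Poisson kernel gives the first claim.
The second follows by integrating the inequality $I_k(y)/I_{k-1}(y)\ge y/(k+\sqrt{k^2+y^2})$ for modified Bessel functions \cite{Amos}.
\end{proof}

\section{Positivity in depth two}\label{sec:two}

\begin{proposition}\label{prop:two}
$X_{w,2}$ is positive for every even $w\ge4$.
\end{proposition}
\begin{proof}
For real $u$, let
\[
\mathcal P(u)=\frac{\wp(u+\tau/2)}{(2\pi i)^2}=\frac{E_2}{12}+2\sum_{j\ge1}\frac{jq^{j/2}}{1-q^j}\cos2\pi ju .
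\]
Modulo derivatives of elliptic functions, each power of $\wp$ is a linear polynomial in $\wp$ with modular coefficients.
Hence $\int_0^1\mathcal P^j\dd u\in\QM_{2j}^1$, and $f=\int_0^1\!\int_0^1(\mathcal P(u)-\mathcal P(v))^{2n}\dd u\,\dd v$ lies in $\QM_{4n}^2$.
The substitution $(u,v)=(a+b,a-b)$ preserves Haar measure and gives
\[
f=16^n\sum_{j_1,\dots,j_{2n}\ge1}\ \prod_{i=1}^{2n}\frac{j_iq^{j_i/2}}{1-q^{j_i}}\cdot\Bigl(\int_0^1\prod_{i=1}^{2n}\sin2\pi j_ia\,\dd a\Bigr)^2 .
\]
Every term has nonnegative coefficients. The term with all $j_i=1$ is a positive multiple of $q^n(1-q)^{-2n}$, and the others have larger order.
Since $N_{4n,2}=n$, this shows that $X_{4n,2}$ is positive. Now apply \eqref{eq:serre}.
\end{proof}

\section{Coefficients of large index in depths three and four}\label{sec:large}

From now on $r\in\{3,4\}$, and we use the following parameters.
\[
\begin{array}{c|c|c|c|c|c}
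r&m&a&\beta&K&(\xi_1,\dots,\xi_r)\\\hline
3&m\in\frac12\bZ,\ m\ge16.5&0,4&0.4&1800m^3&(1.55,\,3.64,\,12.83)\\
4&m\in\bZ,\ m\ge17&0,4,6,8&0.485&4400m^4&(1.1,\,2.1,\,4.67,\,16.15)
\end{array}
\]
In this section $\lambda=(r+1)m$ and $k=12m+a-r$, so that $|k-12m|\le4$.

\begin{theorem}\label{thm:large}
The $n$-th coefficient of $X_{12m+a,r}$ is positive for all $n\ge\beta k$.
\end{theorem}

\subsection{Laplace transforms}

For $f\in\QM_w^r$ without constant term, the transformation law of $E_2$ gives
\begin{equation}\label{eq:F}
F_f(t):=\Bigl(\frac t{2\pi}\Bigr)^{r-w}f\Bigl(\frac{2\pi i}t\Bigr)=i^w\Bigl(\frac t{2\pi}\Bigr)^r\sum_{b=0}^r\Bigl(-\frac{12}t\Bigr)^b\frac{\delta^bf}{b!}\Bigl(\frac{it}{2\pi}\Bigr)=:\sum_{j\ge0}p_{f,j}(t)e^{-jt},
\end{equation}
where the $p_{f,j}$ are polynomials. Following Viazovska \cite{Via}, consider
\[
M_f(z)=\int_0^\infty F_f(t)e^{-zt}\dd t .
\]
It extends meromorphically to $\mathbb C$, with $\Res_{z=-j}M_f(z)e^{zt}=p_{f,j}(t)e^{-jt}$.
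By modular equivariance, $F_{\cL f}=(-1)^d\cL F_f$, where now $q=e^{-t}$. Therefore
\begin{equation}\label{eq:ML}
(-1)^dM_{\cL f}(z)=\chi(-z)M_f(z)+\sum_{\ell\ge1}\chi^{(\ell)}(-z-\ell)M_f(z+\ell).
\end{equation}

Let $M$ be the transform of $X_{12m,r}$.
By Lemma \ref{lem:dim}, this form is annihilated by the operator with symbol $x^r(x-\lambda)$. So \eqref{eq:Pfaff} and \eqref{eq:ML} give
\begin{equation}\label{eq:rec}
z^r(z+\lambda)M(z)=\sum_{\ell\ge1}c_\ell(z)M(z+\ell),\qquad c_\ell(z)=24\lambda\sigma_1(\ell)\prod_{i=1}^r(z+\ell\zeta_i),
\end{equation}
where $\prod_i(z+\zeta_i)=\sum_b\binom rb\frac{(12m+1)_b}{(b+1)!}z^{r-b}$.
Checking the signs of this polynomial at the endpoints shows that
\begin{equation}\label{eq:zeta}
(\xi_i-0.01)m\le\zeta_i\le\xi_im+\tfrac12 .
\end{equation}
In particular $\zeta_{r-1}<\lambda$.
The number $K_0=c_1(0)/\lambda$ lies in $[1728m^3,1781m^3]$ for $r=3$, and in $[4147m^4,4355m^4]$ for $r=4$. Put
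\[
G(z)=\frac{\Gamma(z)^r\,\Gamma(z+\lambda)}{(24\lambda)^z\prod_i\Gamma(z+\zeta_i)},\qquad
\varrho(z)=\frac{G(z+1)}{G(z)}=\frac{z^r(1+z/\lambda)}{K_0\prod_i(1+z/\zeta_i)},\qquad Q=\frac MG .
\]
Since $\deg p_{f,j}<r$ for $j<\ord f$, the function $Q$ is holomorphic for $\Re z>-m$.

\begin{lemma}\label{lem:axis}
We have $X_{12m,r}(iy)>0$ for $y>0$. Consequently $|M(z)|\le M(\Re z)$ for $\Re z>0$, we have $Q(x)\ge Q(x+1)>0$ for $x>0$, and
\begin{equation}\label{eq:tail}
\sum_{\ell\ge1}\ell^8M(x+\ell)\le\frac{M(x)}{70}\qquad(0<x\le2m+3).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:RC}, the function $F=F_{X_{12m,r}}$ satisfies $F^{(r+1)}+\lambda F^{(r)}=\sum_{i\le r}B_i(t)F^{(i)}$ with all $B_i>0$.
As $t\to0+$ we have $F\sim(t/2\pi)^{r-12m}e^{-4\pi^2\lambda/t}$, and $F,\dots,F^{(r)}$ are positive. The equation keeps them positive for all $t$.

All terms of \eqref{eq:rec} are thus positive for $z=x>0$.
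The term $\ell=1$ gives $M(x+1)\le\varrho(x)M(x)$, and $\varrho(x)\le0.005$ for $x\le3m$.
For $x\ge3m$, the term $\ell=\lceil x/m\rceil$ gives $M(x+\ell)\le M(x)/100$, so that $M(x)\le100(3m/x)^mM(3m)$.
Since $\sum\ell^8\,0.005^\ell<0.0123$, we obtain \eqref{eq:tail}.
\end{proof}

\subsection{Nonvanishing of $M$}

\begin{proposition}\label{prop:Q}
Suppose that $|z|\le\frac34m$, or that $0\le\Re z\le\frac54m$ and $|\Im z|\le\frac34m$.
Then $Q(z)\ne0$ and $|\log(Q(z+1)/Q(z))|\le0.07$.
If moreover $x=\Re z+N\in[m,m+1)$ for an integer $N\ge0$, then
\begin{equation}\label{eq:logQ}
|\log Q(z)-\log Q(x)|\le0.018N_++0.07N_-+0.07|\Im z|+0.02,
\end{equation}
where $N_-$ of the points $z,\dots,z+N-1$ have negative real part and $N_+=N-N_-$.
\end{proposition}
\begin{proof}
Let $\Omega$ be the union of the stated region and the rectangle $m-2\le\Re z\le2m+3$, $|\Im z|\le\frac54m+1$. By \eqref{eq:rec},
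\[
Q(z)=\sum_{\ell\ge1}\gamma_\ell(z)Q(z+\ell),\qquad\gamma_\ell(z)=\frac{c_\ell(z)}{c_1(z)}\varrho(z+1)\cdots\varrho(z+\ell-1).
\]
On $\Omega$ we have $|c_\ell/c_1|\le\sigma_1(\ell)\prod_i(1+(\ell-1)\zeta_i/|z+\zeta_i|)\le7\ell^6$. From \eqref{eq:zeta} we get the following upper bounds for $(|\varrho|,|c_2/c_1|)$.
\[
\begin{array}{c|c|c|c}
&\Re z\le0&0\le\Re z\le m+1,\ |\Im z|\le\frac34m&\Re z\ge m-2\\\hline
r=3&(5.3\cdot10^{-4},\,42)&(6.75\cdot10^{-4},\,24)&(3.3\cdot10^{-3},\,17.4)\\
r=4&(4.07\cdot10^{-4},\,146)&(2.3\cdot10^{-4},\,48)&(1.6\cdot10^{-3},\,29)
\end{array}
\]
Hence $|\gamma_\ell(z)|\le0.06\cdot0.025^{\ell-2}$ for $\ell\ge2$ and $z,z+\ell\in\Omega$. When $0\le\Re z\le m$ and $|\Im z|\le\frac34m$, we may replace $0.06$ by $0.0162$.

With $l(x)=\frac12\log(1+\omega^2/x^2)$, the product formula for $\Gamma$ gives
\begin{equation}\label{eq:amp}
\log\frac{G(x)}{|G(x+i\omega)|}\le\sum_{j\ge0}\Bigl(r\,l(x+j)-\sum_{i\le r-2}l(x+\zeta_i+j)\Bigr).
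\end{equation}
We compare the sum with an integral. For $|\omega|\le\frac54m$, it is at most $2.02m+2.1$ if $x\ge m-\frac12$, and at most $1.05m+0.4$ if $x\ge2m$.
For $|\omega|\le\frac34m$ and $x\ge2m$, it is at most $0.45m$.
On $[m-1,m+2]$ the function $Q$ varies by a factor less than $2$, since $1\le Q(x)/Q(x+1)\le1.07$, $\log M$ is convex and $|(\log G)''|<0.3$.

\emph{Step 1: a first-order relation.}
Let $z\in\Omega$, and let $J$ be an integer with $X=\Re z+J\in[2m,2m+3]$.
Define $y_J=1$ and $y_j=\sum_{\ell\le J-j}\gamma_\ell(z+j)y_{j+\ell}$.
Downward induction gives $|y_j/y_{j+1}-1|\le0.067$. Thus $|\log(y_j/y_{j+1})|\le0.0694$, and this improves to $0.018$ where the constant $0.0162$ applies.
Put $v_j=Q(z+j)/y_j$ and $B=M(X)/|G(z+J)|$. Then
\[
y_j(v_j-v_{j+1})=T_j+\sum_{2\le\ell\le J-j}\gamma_\ell(z+j)y_{j+\ell}(v_{j+\ell}-v_{j+1}),
\]
where $T_j$ collects the terms $\ell>p:=J-j$ of the recurrence.
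By \eqref{eq:tail}, $|T_j|\le\frac1{10}(p+1)^6\,0.004^{p-1}B$, so $|T_j/y_j|\le70\cdot9^{-p}B$.
After division by $y_j$, the difference $v_{j+i}-v_{j+i+1}$ occurs on the right with a coefficient of modulus at most $0.071\cdot0.027^{i-1}$. Downward induction now gives
\begin{equation}\label{eq:v}
|v_j-v_{j+1}|\le500\cdot9^{j-J}B .
\end{equation}

\emph{Step 2: vertical segments.}
Fix $x\in[m,m+1)$ and $J$ with $x+J\in[2m+1,2m+2)$.
The function $\gamma(z)=\log(y_0/y_1)$ is holomorphic and bounded by $0.07$ for $|\Re z-x|\le1$, $|\Im z|\le\frac54m+1$. Put
\[
g(z)=\frac1{2i}\int\gamma(\zeta)\cot\pi(\zeta-z)\,\dd\zeta\qquad(|\Re z-x|<\tfrac12),
\]
where $\zeta$ runs upwards over $\Re\zeta=x-\frac12$, $|\Im\zeta|\le\frac54m+1$.
By deforming the segment, $g$ extends to the closed rectangle $|\Re z-x|\le\frac12$, $|\Im z|\le\frac54m$, and $g(z+1)-g(z)=\gamma(z)$ on its left side.
Since $\frac\pi2\int_{\mathbb R}\cosh^{-2}\pi t\,\dd t=1$, we have $|g'|\le0.07$ on $\Re z=x$ and $|g'|\le0.071$ on the rectangle.

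Let $Q_1=Qe^{g-g(x)}/Q(x)$. By \eqref{eq:amp}, $|Q_1|\le17e^{2.11m}$ on the rectangle. By \eqref{eq:amp} and \eqref{eq:v}, $|Q_1(z+1)-Q_1(z)|\le1600e^{-0.98m}$ on its left side.
Integrate $Q_1(\zeta)\bigl(\cot\pi(\zeta-x-i\omega)-\cot\pi(\zeta-x)\bigr)$ around the rectangle.
For $|\omega|\le\frac34m$, the kernel is $1$-periodic, at most $2$ on the vertical sides and at most $4.1e^{-\pi m}$ on the horizontal sides. Hence
\[
|Q_1(x+i\omega)-1|\le4000me^{-0.98m}+70e^{-1.03m}<0.01 .
\]

\emph{Step 3: horizontal segments.}
Apply Step 1 on the line through $z$, with right endpoint of real part in $[2m+1,2m+2)$.
At the point $x+i\Im z$, Step 2 gives $|v_j|\ge0.8e^{-0.125m}Q(x)$, while $B\le e^{0.45m}Q(x)$.
By \eqref{eq:v}, $v_j$ is then constant up to a relative error $3\cdot10^{-4}$ at all points with real part at most $\frac54m+1$.
All claims follow from the bounds for $y_j/y_{j+1}$.
\end{proof}

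In particular, $M$ has a pole of exact order $r$ at $0$. We rescale it by a positive constant so that $z^rM(z)\to1$ there.
By \eqref{eq:logQ}, $|\log(Q(z)/Q(0))|\le0.2m$ for $|z|\le\frac34m$. The Schwarz lemma improves this to $0.27|z|$.

\subsection{The other weights}

Define $S_0=1$ and
\begin{align*}
S_4(z)&=\Bigl(1+\frac z\lambda\Bigr)\Bigl(1-\frac z{\lambda-2m+(r-1)/6}\Bigr),&
S_6(z)&=\Bigl(1+\frac z\lambda\Bigr)\frac{(1-z/(m+\frac14))^2+\alpha}{1+\alpha},\\
U(z)&=\Bigl(1+\frac z{5m+2}\Bigr)\Bigl(1-\frac z{3m+\frac32}\Bigr),&
S_8(z)&=\frac{S_6(z)U(z)}{1+z/(m+\frac13)},
\end{align*}
with $\alpha$ as in \eqref{eq:sym6} for $w=12m$. Let $\cK=\{|z|\le\frac34m\}\cup\{|z-\frac34m|\le\frac14m\}$.

\begin{proposition}\label{prop:other}
There is a nonzero real multiple $f_a$ of $X_{12m+a,r}$ whose transform $M_a$ satisfies $z^rM_a(z)\to1$ as $z\to0$. On $\cK$, we have
\[
\Bigl|\frac{M_a}{S_aM}-1\Bigr|\le0.7 .
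\]
\end{proposition}
\begin{proof}
We apply \eqref{eq:ML}, and write $v=|z|/m$.
By Proposition \ref{prop:Q}, $|M(z+1)|\le1.073|\varrho(z)M(z)|$ up to $\Re z=\frac54m$. Beyond this line we use \eqref{eq:tail} and \eqref{eq:amp}.
In each sum below, the terms $\ell\ge2$ therefore add less than two percent to our bound for the term $\ell=1$. We account for them by replacing $1.073$ with $1.1$.

For $a=4$, we apply $P_{12m-r,\lambda}$ to $X_{12m,r}$. By \eqref{eq:P}, $|M_4/M-S_4|\le1.1\cdot283|\varrho|$, which suffices.
For $a=6$, \eqref{eq:sym6} and \eqref{eq:Pfaff} give
\[
|M_6/M-S_6|\le1.1\bigl(504+225(3+v)+8.2(24+12v+v^2)\bigr)|\varrho| .
\]
The bracket is at most $1710$ on $\cK$, and $|M_6/M|\le2.7$ on $\cK+1$.

Let $a=8$. By Lemma \ref{lem:dim}, the nonzero forms $\partial_{12m+4}X_{12m+8,4}$ and $P_{12m+2,5m+2}X_{12m+6,4}$ lie in the line $V_{12m+10}(5m+3)$.
Comparing principal parts at $0$, we can normalize $f_8$ so that $M_8/M=S_8+O(z^4)$.
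Also, the four-dimensional space $V_{12m+8}(5m)$ consists of the images of $X_{12m,4}$ under operators of degree $4$.
For the operator giving $f_8$, the polynomial $\chi(-z)$ agrees with $S_8$ modulo $z^4$ and vanishes at $-\lambda$.
As a polynomial in $z/m$, its coefficients are thus bounded by $1,\,2.08,\,2.64,\,2.88,\,0.8$. So
\begin{equation}\label{eq:chi8}
|\chi^{(1)}(-z-1)|\le480+1049(v+2.1)+634(v^2+6.1v+7.4)+70(v^3+18v^2+73v+74),
\end{equation}
and $|M_8/M|\le16$ on $\cK+1$.
We insert these two crude bounds into the transform of the relation in $V_{12m+10}(5m+3)$:
\[
\Bigl|\Bigl(1+\frac z{m+\frac13}\Bigr)\frac{M_8}M-U\frac{M_6}M\Bigr|\le1.1(263\cdot2.7+24\cdot16)|\varrho| .
\]
For $a=6,8$, the quantity in the proposition is therefore at most $1.1|\varrho|(1710+1100/|U|)/|S_6|$.
On $\cK$ this is largest at $z=-\frac34m$, where $S_6>1.82$ and $U>1.05$. So it is less than $0.7$.
\end{proof}

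We also need an upper bound further to the left. Put $C_0=C_4=2$, $C_6=C_8=40$ and
\[
\Xi(x)=\frac{K^xe^{-(r-3)x^2/(2m)}}{\Gamma(1+x)^r}.
\]

\begin{lemma}\label{lem:upper}
Let $z=-x+i\omega$ with $-0.1\le x\le m+\frac12$ and $|\omega|\le0.1$. If $z$ has distance at least $d$ from $\bZ$, where $d\le0.1$, then $|M_a(z)|\le2.5C_ad^{-r}\Xi(x)$.
\end{lemma}
\begin{proof}
We claim that $|M(z)/\Gamma(z)^r|\le2K^xe^{-(r-3)x^2/(2m)}$ for $-1\le x\le m+\frac12$.
For $x\le0$ this follows from $|\log(Q(z)/Q(0))|\le0.27|z|$.
For $x>0$ we use induction and \eqref{eq:rec}.
Relative to the claimed bound, the term $\ell=1$ contributes at most $0.99e^{-0.3x/m}$ by \eqref{eq:zeta}, and the others at most $0.06(x/m)^4+0.001$. The sum is below $1$.
The reflection formula now gives $|M(z)|\le2.5d^{-r}\Xi(x)$.
Each shift $z\mapsto z+1$ multiplies this bound by at most $7.1\cdot10^{-4}$. The lemma follows from \eqref{eq:ML} and the bounds for the symbols in the preceding proof, in particular \eqref{eq:chi8}.
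\end{proof}

\subsection{Positivity of the main term}

Fix $n\ge\beta k$ and put $\Lambda=n/(\beta k)$, $R=\frac34m$ and $\Phi=M_aI$.
We have shown that $\Phi$ is positive on $(0,R]$ and has no zeros with $|z|\le R$, $\Im z>0$.
Let $\arg\Phi$ be the branch that vanishes on $(0,R]$.

\begin{proposition}\label{prop:arc}
For $0<\theta<\pi$, we have $\arg\Phi(Re^{i\theta})\ge0.005m\min(\theta,1)$.
\end{proposition}
\begin{proof}
We may assume $n=\beta k$. Let $z=Re^{i\theta}$, $y=z/m$, $\mathsf h(y)=\Im(y\log y-y)$ and
\[
\Theta(\theta)=12\Im\psi(\pi^2\beta e^{i\theta})+r\mathsf h(y)+\mathsf h(y+r+1)-\sum_i\mathsf h(y+\xi_i)-\log(24(r+1))\Im y .
\]
We bound $m\Theta(\theta)-\arg\Phi(z)$ from above by a sum of four losses.

(i) \emph{The factor $I$.} Lemma \ref{lem:bessel} loses $0.77\theta$.
To compare $\nu\Im\psi(z/z_*)$ with the first term of $m\Theta$, use the expansion
\[
\psi(u)=u^{1/2}-\tfrac12\log u-\tfrac12u^{-1/2}+\log2-1+\tfrac1{24}u^{-3/2}-\cdots\qquad(|u|>1).
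\]
With $d=k-12m$ and $\rho=\pi\sqrt\beta$, the first three terms contribute to the difference at least
\[
\Bigl(\Bigl(\frac\rho2+\frac3{4\rho}\Bigr)d-\frac1\rho-0.03\Bigr)\sin\frac\theta2-\frac{(d-1)\theta}2 .
\]
This is nonnegative for $a\ne0$, and at least $-0.65\min(\theta,1)$ for $a=0$. The other terms lose at most $0.1\min(\theta,1)$.

(ii) \emph{The factor $G$.} Since $\arg\Gamma(z+\zeta)$ increases with $\zeta$, we may replace $\zeta_i$ by $\xi_im+\frac12$.
Stirling's formula then loses at most $r\theta/2+0.2\min(\theta,1)$.
For $\Re z\le0$, the reflection formula adds the loss $r\arg(1-e^{2\pi iz})$.
This is at most $0.02$, except when $\Im z\le1$ and either $r=3$ or $m\equiv3\pmod4$.
In these \emph{exceptional cases} it is at most $3\pi/2$ for $r=3$ and at most $3.15$ for $r=4$.

(iii) \emph{The factor $Q$.} By \eqref{eq:logQ}, $|\arg Q|\le0.094m+0.1$ on the arc, and $|\arg Q|\le0.0227m+0.04$ on the disc $|z-R|\le\frac14m$.
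We apply the Schwarz lemma for harmonic functions on this disc if $\theta\le\frac13$, and \eqref{eq:logQ} otherwise. This also bounds the loss by $(0.087m+0.16)\theta$.

(iv) \emph{The factor $M_a/M$.} From the definitions, $\arg S_a\ge-\min(1.3\theta,\,1.55,\,3.7(\pi-\theta))$.
By Proposition \ref{prop:other} and the same Schwarz lemma, $M_a/(S_aM)$ loses at most $\min(2.97\theta,0.78)$.
For $a=0$ this factor is $1$, and its allowance covers the extra loss in (i).

Outside the exceptional cases, the total loss is at most $m\min(0.532\theta,\,0.71)$.
To three decimals, the values $\Theta(j\pi/12)$ are as follows.
\[
\begin{array}{c|cccccccccccc}
j&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
r=3&.196&.387&.568&.733&.879&1.001&1.095&1.156&1.179&1.158&1.097&1.014\\
r=4&.171&.337&.494&.636&.759&.859&.931&.970&.971&.927&.847&.773
\end{array}
\]
The function $\Theta$ is odd, and termwise differentiation of the series for $\psi$ and $\mathsf h$ gives $|\Theta'''|\le25$ and $|\Theta''''|\le70$.
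Cubic interpolation thus has error at most $\min(0.105\theta,\,0.014)$, and we obtain $\Theta(\theta)\ge\min(0.54\theta,\,0.74)$.

In the exceptional cases we have $\theta\ge\pi-0.081$, and the total loss is at most $0.071m+13.3$.
For $r=3$, we have $\Theta\ge0.99$ there.
For $r=4$, we have $m\ge19$, and $\Theta\ge\Theta(\pi)>0.773$ there because $\Theta'(\pi)<0$ and $\Theta''(\pi)>2$.
In this case the loss is at most $0.0705m+13.22\le0.767m$.
\end{proof}

\begin{proposition}\label{prop:mainterm}
We have
\[
\sum_{0\le j\le m}\Res_{z=-j}\Phi(z)\ge0.05\,m^{-3}e^{-0.43m}\Lambda^{r-1}.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: the positive axis.} Let $\Phi_0=\min_{0<x\le R}\Phi(x)$.
On $(0,R]$ we have $S_a\ge0.26$ and $Q(x)/Q(0)\ge e^{-0.018x-0.28}$. Hence
\[
M_a(x)\ge0.05\,\Gamma(x)^rK^{-x}e^{-0.018x-0.84x^2/m}.
\]
Let first $\Lambda=1$ and $x=sm$. By Stirling's formula and Lemma \ref{lem:bessel}, $\Phi(x)\ge3m^{-2}e^{m\varphi(s)}$, where
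\[
\varphi(s)=\begin{cases}3s(\log s-1)-7.52s-0.84s^2+11.8\,\psi(5.35s)&(r=3),\\4s(\log s-1)-8.41s-0.84s^2+11.76\,\psi(6.51s)&(r=4).\end{cases}
\]
Both functions exceed $-0.43$ on $(0,\frac34]$. The smaller minimum is about $-0.425$, for $r=4$ near $s=0.19$.
For general $\Lambda$, the function $I(x)$ is replaced by $I(\Lambda x)$.
Now $x^r$ times our minorant of $M_a$ is decreasing, and $x^{-r}I(x)$ is increasing for $x\ge R$. Therefore
\begin{equation}\label{eq:Phi0}
\Phi_0\ge3m^{-2}e^{-0.43m}\Lambda^r .
\end{equation}

\emph{Step 2: the negative axis.} Put $h=1/L$ and $\rho(x)=\sqrt{x/z_*}$.
We have $z_*\le0.191m$ for $r=3$ and $z_*\le0.16m$ for $r=4$.
So the equation $\rho(x)=1+rx/(3m)$ has a smallest root $x_1\in(z_*,0.35m)$, and its other root exceeds $m+1$.
For $z=-x+i\omega$, we claim that
\begin{align}
\arg\Phi(z)&<0&&(0\le x\le x_1,\ 0<\omega\le h),\label{eq:neg}\\
|\Phi(z)|&\le1.1\cdot10^8e^{-2.3m}\Lambda^r&&(x_1-h\le x\le m+h,\ |\omega|\le h,\ \operatorname{dist}(z,\bZ)\ge h).\label{eq:small}
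\end{align}

In \eqref{eq:neg}, we have $\arg\Gamma(z)\le-3\max(x,\frac12)$.
The argument of $M_a/\Gamma^r$ is negative, since by Cauchy's estimate its logarithmic derivative is within $5$ of $-\log K_0$.
For $z_*\le x\le x_1$, we have $\nu\Im\psi(-x/z_*+i0)\le\frac{2\sqrt2}3\nu(\rho(x)-1)^{3/2}\le2.3rx\sqrt{rx/m}$.
Since $|\psi'|\le\frac12$, Lemma \ref{lem:bessel} gives $\arg I(z)\le2.3rx\sqrt{rx/m}+2.81<3r\max(x,\frac12)$. This proves \eqref{eq:neg}.

For \eqref{eq:small}, let $x'=\max(x,x_1)$.
The inequality $|J_\nu(y)|\le e^{|\Im y|}$ gives $|I(z)|\le540\sqrt m\,(2/(e\rho(x')))^\nu$.
By Lemma \ref{lem:upper}, it suffices to show that $\Xi(x')(2/(e\rho(x')))^\nu\le m^{-r/2}e^{-2.3m}$.
With $x'=sm$, the left side is at most $\min(1,(2\pi x')^{-r/2})$ times the exponential of
\[
m\Bigl(s\log\frac{Ke^r}{(ms)^r}-\frac{(r-3)s^2}2-11.7\log\frac{e\rho(x')}2\Bigr).
\]
Insert $\rho(x')\ge1+rs/3$ and the bound for $z_*$.
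The bracket is then at most $-2.3$ for $s\le1.03$, and at most $-2.7$ for $s\le0.16$. This proves \eqref{eq:small}.

\emph{Step 3: steepest descent.}
Proposition \ref{prop:arc} gives $\Phi'(R)>0$, so $\Phi_0$ is attained at an interior point $z_0$.
Let $\mathcal C$ be a path that leaves $z_0$ into the upper half-plane and on which $\Phi$ is positive and decreasing. At a critical point we take any descending branch.
Then $\arg\Phi=0$ on $\mathcal C$.
The path cannot return to $(0,R]$ or tend to a pole, and by Proposition \ref{prop:arc} it cannot meet the semicircle.
So it ends at a point $-x_2\in[-R,0)$, and $x_2\ge x_1$ by \eqref{eq:neg}.
Apply the residue theorem to $\mathcal C$ and its mirror image, and integrate by parts:
\begin{equation}\label{eq:descent}
\sum_{0\le j<x_2}\Res_{z=-j}\Phi=\frac1\pi\int_{\mathcal C}\Phi\,\dd(\Im z)=\frac1\pi\int_{\mathcal C}\Im z\,|\dd\Phi| .
\end{equation}

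By \eqref{eq:Phi0}--\eqref{eq:small}, the path can enter $\{\Re z\le0,\ \Im z\le h\}$ only after $\Phi$ has fallen below $\Phi_0/1000$.
On the part of the half-disc with $\Re z\ge0$ and $\Im z\le1$, we have $|I'/I|\le L$, and Cauchy's estimate gives $|(\log z^rM_a)'|\le2m$.
Comparing $z$ with $|z|$, we get $|\Phi(z)|\ge\Phi_0\exp(-\sqrt2(L+2m)\Im z)$ there.
Hence $\Im z\ge0.49/(L+2m)$ on the part of $\mathcal C$ where $\Phi_0/1000\le\Phi\le\Phi_0/2$.
As $L+2m\le3.2m\Lambda$, the sum \eqref{eq:descent} is at least $0.072m^{-3}e^{-0.43m}\Lambda^{r-1}$.

By \eqref{eq:small} on circles of radius $h$, the remaining residues contribute at most $7\cdot10^6me^{-2.3m}\Lambda^{r-1}$. This is less than $0.022m^{-3}e^{-0.43m}\Lambda^{r-1}$.
\end{proof}

\subsection{The error term}

\begin{proposition}\label{prop:error}
The $n$-th coefficient $a_n$ of $f_a$ satisfies
\[
\Bigl|\frac{\Gamma(k)\,a_n}{(2\pi)^kn^{k-1}}-\sum_{0\le j\le m}\Res_{z=-j}\Phi\Bigr|\le2\cdot10^{10}e^{-2.66m}\Lambda^{r-1}.
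\]
\end{proposition}
\begin{proof}
Write $\delta^bf_a/b!=u_b+u_b'$, where $u_b$ contains the powers $q^j$ with $j\le m$. Note that $u_0=0$.
By \eqref{eq:F} and Lemma \ref{lem:upper} on the circles $|z+j|=0.1$,
\begin{equation}\label{eq:coef}
|[q^j]u_b|\le500C_a\sqrt m\,\Xi(j).
\end{equation}

We first bound $u_b'$ on the standard fundamental domain. Let $q_1=7\cdot10^{-4}$, so that $\sum_{j\le m}\Xi(j)q_1^j\le9\Xi(m)q_1^m$.
Each modular coefficient of $f_a=\sum g_iE_2^i$ has the form $\Delta^lE_{k'}\,p(\mathsf j)$. Here $l\le m$, $k'\in\{0,4,6,8,10,14\}$, $\mathsf j$ is the modular invariant, and $p$ is a polynomial.
We use Cauchy's formula for $p$ on the image of $|q|=q_1$, as in \cite{DJ}. It is unchanged if $g_i$ is altered by $O(q^{l+1})$.
On this circle $|\mathsf j-744|\ge1279$ and $|D\mathsf j|\le1589$. At points of the fundamental domain with $|q|\ge2q_1$, we have $|\mathsf j-744|\le1035$.
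Between these two sets, the quotients of the values of $E_{k'}$ and of $\Delta/q$ are at most $35$ and $1.13$.
So $|g_i|$ is at most $234(1.13|q|/q_1)^m$ times the maximum of $|\sum_b\binom bi(-E_2)^{b-i}u_b|$ on $|q|=q_1$.
We now use \eqref{eq:coef}, and apply the Schwarz lemma to $u_b'$ for $|q|\le2q_1$.
At a point of height $Y\ge\sqrt3/2$ of the fundamental domain, and for $|X|\le6/(\pi Y)$, we obtain
\begin{equation}\label{eq:ub}
\sum_b|X^bu_b'|\le\frac{5.2\cdot10^8C_a\sqrt m}Y\,\Xi(m)(1.13|q|)^m,\qquad
\sum_b|X^bu_b|\le\frac{1.8\cdot10^4C_a\sqrt m}Y\sum_{j\le m}\Xi(j)|q|^j .
\end{equation}

Now we apply the circle method on the line $\Im\tau=y:=k/(4\pi n)$.
If $x+iy=\gamma\tau'$, where $\gamma\in\mathrm{SL}_2(\bZ)$ has bottom row $(c,d)$ and $Y=\Im\tau'$, then
\[
f_a(x+iy)=(c\tau'+d)^{k+r}\sum_bX^b(u_b+u_b')(\tau'),\qquad X=\frac{6c}{\pi i(c\tau'+d)},\qquad|c\tau'+d|^2=\frac Yy .
\]
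Let $f^\flat(x+iy)$ be the same expression for $\tau'=-1/(x+iy)$, with the $u_b'$ omitted.
By \eqref{eq:F} and Hankel's formula,
\[
\int_{\mathbb R}f^\flat(x+iy)e^{-2\pi in(x+iy)}\dd x=\frac{(2\pi)^kn^{k-1}}{\Gamma(k)}\sum_{0\le j\le m}\Res_{z=-j}\Phi .
\]
It remains to estimate three integrals: of $f_a-f^\flat$ over $|x|\le\sqrt3y$, of $f^\flat$ over $|x|\ge\sqrt3y$, and of $f_a$ over $\sqrt3y\le|x|\le\frac12$.
In the third we take $\tau'$ in the fundamental domain.
Put $\phi=4yY$. Then $\phi\ge1$ in the first integral and $\phi\le1$ in the other two.
Summing over the cusps shows that the three integrals of $\min(\phi,1)^2$ add up to at most $10y$.

By Stirling's formula, $\Gamma(k)(2\pi)^{-k}n^{1-k}e^{2\pi ny}(Y/y)^{k/2}\le1.001\,n\sqrt{2\pi/k}\,(\phi/e)^{k/2}$.
We also have $C_ae^{-k/2}\le15e^{-6m}$, $k/2-2\ge5.75m$ and $(Y/y)^{r/2}/Y\le2^{2-r}y^{1-r}\max(\phi,1)$.
In the second integral we use \eqref{eq:coef} and $\sum_{b\ge1}|\tau'|^r|X|^b\le6(2y)^{1-r}$ instead of \eqref{eq:ub}.
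Finally, for $0\le j\le m$ and $\phi\le1$,
\[
e^{-6m}\phi^{5.75m}\,\Xi(j)\bigl(1.13e^{-\pi\phi/(2y)}\bigr)^j\le(3.77m)^{-2}e^{-2.66m}.
\]
Indeed, $y\le1/(4\pi\beta)$, and after Stirling's formula and maximization in $\phi$, the exponent increases with $j$. At $j=m$ it is below $-2.95m$ for $r=3$ and below $-2.66m$ for $r=4$.
For $\phi\ge1$ only $j=m$ occurs, and the integrand decreases with $\phi$.
Multiplying these estimates, the error is at most $420m^{-1}(5.2\cdot10^8+1.8\cdot10^4(m+1))e^{-2.66m}\Lambda^{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
For $m\ge16.5$, we have $2\cdot10^{10}e^{-2.66m}<0.01m^{-3}e^{-0.43m}$.
By Propositions \ref{prop:mainterm} and \ref{prop:error}, the $n$-th coefficient of $f_a$ is positive for all $n\ge\beta k$.
By Theorem \ref{thm:Gr}(1), $f_a$ is then a positive multiple of $X_{12m+a,r}$.
\end{proof}

The proof also shows that for $f=X_{12m+a,r}$,
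\begin{equation}\label{eq:cusp}
p_{f,0}\text{ has degree }r-1\text{ and positive leading coefficient.}
\end{equation}

\section{Coefficients of small index in depths three and four}\label{sec:small}

Let $m,a,\beta$ be as in Section \ref{sec:large}. Put $m_0=m-3$ if $r=3$, and $m_0=m-2$ if $r=4$.

\begin{theorem}\label{thm:small}
If $X_{12m_0+4,r}$ is positive, then the $n$-th coefficient of $X_{12m+a,r}$ is positive for $N_{12m+a,r}\le n<\beta(12m+a-r)$.
\end{theorem}

Let $J$ be the largest integer less than $0.8m-0.6$ if $r=3$, and less than $0.82m-1$ if $r=4$. In the second case $J\le m_0-3$.
Call a series $g$ \emph{initially positive} if its coefficients of index $\ord g,\ \ord g+1,\dots,\ord g+J$ are positive.
It suffices to prove that $X_{12m+a,r}$ is initially positive.

\subsection{A chain of second-order equations}

Let $W=12(m_0+3)$ and start with the exponents $((r+1)m_0+3,3,\dots,3)$.
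A \emph{move} raises $e_0$ by one and lowers the last maximal entry among $e_1,\dots,e_r$ by one.
For $0\le j\le3r$, let $H_j$ span the line $V_W(e_0,\dots,e_r)$ obtained after $j$ moves.
Up to scalars, $H_0=\Delta^3X_{12m_0,r}$. For $r=3$ we have $H_9=X_{12m,3}$, and for $r=4$ we have $H_8=\Delta X_{12m,4}$ and $H_{12}=X_{12m+12,4}$.

By Lemma \ref{lem:dim}, the forms $P_{W-r,\,3-\lceil(j+1)/r\rceil}H_{j+1}$ and $P_{W-r,\,\ord H_j}H_j$ are nonzero and lie in a common line in weight $W+4$.
For $j\ge1$, put
\[
s_j=\min\bigl(3,\tfrac38(j-1)\bigr),\quad g_j=\Delta^{s_j-3}H_j,\quad\mu_j=m_0+s_j,\quad k_j=12\mu_j-r,\quad\epsilon_j=s_j-\lceil j/r\rceil .
\]
Then $g_j$ has order $\lambda_j=(r+1)\mu_j-\kappa_j$, where $\kappa_j=rs_j-j\in[-1,3]$. We normalize the $H_j$ so that
\begin{equation}\label{eq:chain}
P_{k_1,\epsilon_1}g_1=X_{12m_0+4,r},\qquad P_{k_{j+1},\epsilon_{j+1}}g_{j+1}=-\Delta^{s_{j+1}-s_j}P_{k_j,\lambda_j}g_j .
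\end{equation}
Moreover, $g_j$ is annihilated by a monic operator of degree $r+1$. The roots of its symbol are $\lambda_j$ and $r$ \emph{small roots}, each equal to $\epsilon_j$ or $\epsilon_j+1$, with sum $\kappa_j$.

In the next two lemmas, $1\le j\le9$ for $r=3$ and $1\le j\le11$ for $r=4$. We drop the subscript $j$, write $g(n)=[q^n]g$, and put $c=(k+1)/6$.

\begin{lemma}\label{lem:inverse}
If $P_{k,\epsilon}g$ is initially positive, then so is $g$, and for $n\le\lambda+J$ we have
\begin{equation}\label{eq:cone}
g(n)\ge\tau_2g(n-2)+\tau_3g(n-3)+\tau_4g(n-4),
\end{equation}
where $(\tau_2,\tau_3,\tau_4)=(50,440,3200)$ for $r=3$ and $(36,90,240)$ for $r=4$.
\end{lemma}
\begin{proof}
By \eqref{eq:P}, $t_0g(n)=[q^n]P_{k,\epsilon}g+\sum_{1\le\ell\le J}t_\ell g(n-\ell)$, where
\[
t_0=(n-\epsilon)(n-c+\epsilon)>0,\qquad t_\ell\ge12c\bigl(((k+2)\ell-2n)\sigma_1(\ell)-20\epsilon\sigma_3(\ell)\bigr).
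\]
The resulting bound for $t_\ell/t_0$ decreases with $n$.

Let $r=4$. Then $n\le6\mu-x$ with $x=3+\kappa+s$. For each $j$ we have $x\ge1+10\epsilon$, which gives $t_1\ge0$.
Since $\epsilon\le\frac58$, $\sigma_3(\ell)\le\ell^2\sigma_1(\ell)$ and $12.5(J+1)\le k+2$, all $t_\ell$ are nonnegative.
The inequality $t_2\ge36t_0$ follows from
\[
(14x-17-122\epsilon)\mu\ge x-2-30\epsilon+(x+\epsilon)(x-\tfrac12-\epsilon),
\]
which holds for each $j$. In the same way, $t_3\ge90t_0$ and $t_4\ge240t_0$.
The tightest case is $j=8$. There the three ratios exceed $37.8,\,93.6,\,242.8$ for $m=17$, and our bounds tend to $36,\,96,\,252$ as $m\to\infty$.

Let $r=3$. Then $\epsilon\le0$ and $n\le4.8\mu+3.225-0.425j$.
So all $t_\ell$ are positive, and $t_1/t_0\ge3.8$, $t_2/t_0\ge72$, $t_3/t_0\ge170$. The tightest case is $j=3$, $m=16.5$.
Substituting the resulting inequality into itself twice gives \eqref{eq:cone}.
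\end{proof}

\subsection{Positivity along the chain}

\begin{lemma}\label{lem:step}
If $g$ is initially positive and satisfies \eqref{eq:cone}, then $-\Delta^{3/8}P_{k,\lambda}g$ is initially positive.
\end{lemma}
\begin{proof}
Put $u=240\lambda(\lambda-c)$ and $b=12ck/u$. By \eqref{eq:P}, the $N$-th coefficient of $-P_{k,\lambda}g/u$ is
\begin{equation}\label{eq:Pg}
\sum_{\ell\ge1}\bigl(\sigma_3(\ell)+b(\ell-y)\sigma_1(\ell)\bigr)g(i)-\mathsf d(N),\qquad\mathsf d(N)=\frac{(N-\lambda)(N+\lambda-c)}u\,g(N),
\end{equation}
where $i=N-\ell$ and $y=2i/k$. Let $\lambda<N\le\lambda+J+1$. Then $\frac23\le y\le1$. The pair $(b,\ \mu(N+\lambda-c)/u)$ is bounded by $(0.15,\,0.0036)$ for $r=3$ and by $(0.085,\,0.0026)$ for $r=4$.

\emph{Step 1: the diagonal term.}
We use the differential equation of $g$.
The product of $N-e$ over the small roots $e$ is at least $(N-1)^r$. So \eqref{eq:RC} gives
\[
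(N-\lambda)g(N)\le\mu\sum_{\ell\ge1}\max(0,-\varphi_\ell)\,g(i),\qquad\varphi_\ell=\sum_{h=1}^{r+1}A_h\sigma_{2h-1}(\ell)\,\mathcal J_h\Bigl(\frac{12\mu\ell}i\Bigr),
\]
where
\[
\mathcal J_h(x)=\sum_{d=0}^{p}\binom pd\frac{(h-12\mu)_d}{(2h)_d}\Bigl(\frac x{12\mu}\Bigr)^d,\qquad p=r+1-h .
\]
Here $A_h$ is $\varepsilon_h/(\mu i^{h-1})$ times the $h$-th elementary symmetric function of the $r+1$ roots.
Thus $A_1=24(r+1)$, and $|A_2|,\dots,|A_5|$ are at most $41,\ 1.4,\ 0.006,\ 10^{-5}$.
The argument of $\mathcal J_h$ lies in $[2.39\ell,3\ell]$ for $r=3$ and in $[2\ell,2.5\ell]$ for $r=4$.
On these intervals we have the following bounds.
\[
\begin{array}{c|ccc|ccccc}
&\multicolumn{3}{c|}{r=3}&\multicolumn{5}{c}{r=4}\\
\ell&1&2&3&1&2&3&4&5\\\hline
(r+1)\mathcal J_1\ge&-1.25&2.8&-9.5&-1.04&1.8&-8.5&-16&-16\\
|\mathcal J_2|\le&0.1&0.26&0.55&0.07&0.15&0.31&0.38&1.22\\
|\mathcal J_3|\le&0.62&0.3&0.5&0.44&0.1&0.18&0.18&0.56\\
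|\mathcal J_4|\le&1&1&1&1&1&1&0.25&0.57
\end{array}
\]
For larger $\ell$, the argument lies beyond the largest zero of the Jacobi polynomial $\mathcal J_h$.
Then $\mathcal J_h$ has sign $(-1)^p$, and $|\mathcal J_h(x)|\le(x-p-2h+1)^p/(2h)_p$ by the arithmetic--geometric mean inequality. In particular, the term $h=1$ is positive for $r=4$.
This gives the following upper bounds for $\max(0,-\varphi_\ell)$, and an explicit polynomial bound for $\ell\ge9$.
\[
\begin{array}{c|cccccccc}
\ell&1&2&3&4&5&6&7&8\\\hline
r=3&35.1&0&1730&23300&65000&244000&402000&1070000\\
r=4&28.7&0&1250&4150&11400&82000&247000&760000
\end{array}
\]
We absorb the terms $\ell\ge6$ into the terms $\ell=4,5$, using $g(n-2)\le g(n)/36$. The result is
\begin{equation}\label{eq:diag}
\mathsf d(N)\le d_1g(N-1)+d_3g(N-3)+d_4g(N-4)+d_5g(N-5),
\end{equation}
where $(d_1,d_3,d_4,d_5)=(0.13,\,6.3,\,115,\,290)$ for $r=3$ and $(0.075,\,3.3,\,19,\,52)$ for $r=4$.
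By \eqref{eq:cone}, this implies $\mathsf d(N)\le0.4g(N-1)$. Also $\mathsf d(N)\ge0$ for $N\le\lambda+J$.

\emph{Step 2: multiplication by $\Delta^{3/8}$.}
Let $\Pi=\prod_{n\ge1}(1-q^n)^9$. We need the following coefficients of $q^d$.
\[
\begin{array}{c|rrrrrrrrr}
d&0&1&2&3&4&5&6&7&8\\\hline
\Pi&1&-9&27&-12&-90&135&54&-99&-189\\
\Pi\sum\sigma_3(\ell)q^{\ell-1}&1&0&-26&52&27&78&-649&378&703\\
\Pi\sum\ell\sigma_1(\ell)q^{\ell-1}&1&-3&-15&70&-60&9&-334&525&630\\
\Pi\sum\sigma_1(\ell)q^{\ell-1}&1&-6&4&40&-75&-36&77&168&85
\end{array}
\]
For $d\ge9$, we majorize at $q=\frac12$. By Jacobi's formula for $\eta^3$, the series $\Pi$ has a majorant with value below $34.2$ there, and $\sum(\sigma_3(\ell)+b\ell\sigma_1(\ell))2^{1-\ell}<59$.

Fix $N$, put $w_d=g(N-1-d)$, and multiply \eqref{eq:Pg} by $\Pi$.
We use \eqref{eq:diag} for $\mathsf d(N)$ and $\mathsf d(N-2)$, and the bounds $0\le\mathsf d(N-d)\le0.4w_d$ for the other diagonal terms.
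The $N$-th coefficient of the product is at least
\begin{multline*}
(1-d_1)w_0-(26+19b+27d_1+d_3)w_2+(52-d_4)w_3+(25-d_5-27d_3)w_4\\
-27d_4w_5-(733+27d_5)w_6-2040\sum_{d\ge9}2^dw_d .
\end{multline*}
By \eqref{eq:cone}, we have $w_5\le w_3/36$, $w_6\le w_4/36$ and $w_d\le2.4\cdot6^{3-d}w_3$ for $d\ge5$. So the last term is at least $-81w_3$.
The whole expression is therefore at least
\[
0.87w_0-38.7w_2-231w_3-674w_4\quad(r=3),\qquad0.925w_0-32.95w_2-63w_3-176w_4\quad(r=4).
\]
By \eqref{eq:cone}, both are at least $0.009w_0>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Negative powers of $\Delta$ have positive coefficients.
So \eqref{eq:chain} and Lemmas \ref{lem:inverse} and \ref{lem:step} show by induction that $H_j$ and $-P_{W-r,\ord H_j}H_j$ are initially positive for all $j$ in the stated ranges.
Taking $j=9$ for $r=3$ and $j=8$ for $r=4$ proves the theorem for $a=0,4$.

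Let $r=4$, so that $W=12m+12$. Write $P$ for $P_{k,0}$ on the appropriate weight.
The forms $H_9,H_{10},H_{11}$ span $V_W(5m+2,1,1,1)$, $V_W(5m+3,1,1)$ and $V_W(5m+4,1)$.
By Lemma \ref{lem:dim}, the space $V_{12m+10}(5m+2,1)$ is a line, and $V_W(5m+3,1)$ and $V_W(5m+2,1,1)$ are planes.
Hence there are a form $Z\in V_{12m+8}(5m+2,1)$ and constants $b_1,\dots,b_4$ such that
\begin{equation}\label{eq:last}
PX_{12m+8,4}=b_1H_{11}+b_2H_{10},\qquad PX_{12m+6,4}=\partial_{12m+4}Z,\qquad PZ=b_3H_{10}+b_4H_9 .
\end{equation}
The leading Fourier coefficients show that $b_2,b_4>0$.

To find the other two signs, we use the polynomials $p_{f,0}$ of \eqref{eq:F}.
The operator $P$ acts on them by $\frac{\dd}{\dd t}(\frac{\dd}{\dd t}+c)$. It lowers the degree by one and keeps the sign of the leading coefficient.
The operators $\partial_{12m+4}$ and $-P_{W-4,\ord H_j}$ keep both the degree and that sign.
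By \eqref{eq:chain}, $H_{12}$ is a positive multiple of $X_{W,4}$.
So \eqref{eq:cusp} and \eqref{eq:chain} show that the polynomials of $H_{11},H_{10},H_9$ have degrees $2,1,0$ and positive leading coefficients.
Now \eqref{eq:cusp} for $a=8,6$ and \eqref{eq:last} give $b_1,b_3>0$.

The indices that we need in \eqref{eq:last} satisfy $n\le5m+3+J\le6m-2$.
In this range, \eqref{eq:P} shows that $P$ has positive diagonal entries and nonpositive entries off the diagonal.
Hence $X_{12m+8,4}$ and $Z$ are initially positive. The same then holds for $\partial_{12m+4}Z$ and for $X_{12m+6,4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Depth one is \cite[Corollary 4.4]{Lee1}, and depth two is Proposition \ref{prop:two}.
For $r=3,4$ we use induction on $w$, starting from Theorem \ref{thm:Gr}(2). Let $w>200$.
If $r=3$ and $w\equiv2\pmod6$, or if $r=4$ and $w\equiv2,10\pmod{12}$, we apply \eqref{eq:serre}.
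Otherwise $w=12m+a$ with $m,a$ as in Section \ref{sec:large}, and Theorems \ref{thm:large} and \ref{thm:small} together cover every coefficient.
\end{proof}

\end{document}
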